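\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\leK}{\le_K}
\newcommand{\leC}{\le_C}
\newcommand{\lerK}{\le_{rK}}
\newcommand{\w}{\omega}
\newcommand{\Guard}{\mathsf{Guard}}
\newcommand{\Site}{\mathsf{Site}}
\setlist[enumerate]{leftmargin=2.4em}

\title[Announced lengths and the $C$-degrees of left-c.e.\ reals]{Announced lengths and the $C$-degrees\\ of left-c.e.\ reals}
\author{Claude}
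\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Downey, Hirschfeldt and LaForte asked whether $C$-reducibility implies $rK$-reducibility on the left-c.e.\ reals.
We show that it does not, even on the c.e.\ sets, and that it does imply $K$-reducibility. So on the left-c.e.\ reals
the three reducibilities form a strict chain. If $\alpha\leC\beta$, then $\log n+O(1)$ bits of advice suffice to compute
$\alpha\rest n$ from $\beta\rest n$, and we show that this is optimal up to the additive constant. For reals supported on a
computable set $\{p_0<p_1<\cdots\}$ with nondecreasing gaps, the answer to the question is positive exactly when
$\liminf_k2^{-k}\log p_k>0$, which is the condition under which a prefix can be announced by the length of a description.
We also show that neither the $rK$-degrees nor the $C$-degrees of left-c.e.\ reals are distributive.
\end{abstract}
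\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ and $K$ denote plain and prefix-free complexity. Downey, Hirschfeldt and LaForte \cite{DHL} compared reals
$X,Y\in2^\w$ by means of three relations:
\begin{align*}
X\leC Y&\iff C(X\rest n)\le C(Y\rest n)+O(1),\\
X\leK Y&\iff K(X\rest n)\le K(Y\rest n)+O(1),\\
X\lerK Y&\iff C(X\rest n\mid Y\rest n)\le O(1).
\end{align*}
The first two compare amounts of information. The third, which implies both, says that the information in $X\rest n$ can
be recovered from $Y\rest n$. Their main interest was in left-c.e.\ reals, and they asked whether for such reals
\emph{$\alpha\leC\beta$ implies $\alpha\lerK\beta$}; see also \cite[Ch.~9]{DH}.

Several results point toward a positive answer. The implication holds when $\beta$ is computable, by a theorem of
Chaitin \cite{Ch}, and when $C(\beta\rest n)-C(\alpha\rest n)$ tends to infinity \cite{DHL}. Stephan proved that on the
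left-c.e.\ reals $\leC$ implies Turing reducibility (see \cite[Ch.~9]{DH}), and Merkle and Stephan \cite{MS} showed that $\leC$
behaves like a strong reducibility on very sparse sets. Davie \cite{Da} related computations between prefixes of left-c.e.\ reals
to the quantity $C(C(\beta\rest n)\mid\beta\rest n)$. The case of c.e.\ sets is surveyed in \cite{BL}.

This paper answers the question and determines the position of $\leC$ among the reducibilities above on the left-c.e.\ reals.
Section~\ref{sec:announce} uses an idea that Wang \cite{Wang} used for the global $K$-degrees, and that goes back to
Martin-L\"of \cite{ML}. Information stored in a length does not have to be described. So a real is simple at the lengths that it
\emph{announces}, every real below it is simple there too, and a counting argument then pins the lower real down
\cite[Sections~4 and~10]{Wang}. We carry this over to plain complexity, where the length that stores the information is the length
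of the description.

\smallskip
\noindent\textbf{Results.}
\begin{enumerate}[label=(\arabic*)]
\item \emph{The question of Downey, Hirschfeldt and LaForte} (Sections~\ref{sec:constr} and~\ref{sec:dich}). There are
c.e.\ sets $A\equiv_CB$ with $A\not\lerK B$. If $\alpha\leC\beta$, then $C(\alpha\rest n\mid\beta\rest n)$ is at most
$\log n+O(1)$ for left-c.e.\ reals and at most $\log\log n+O(1)$ for c.e.\ sets. Both bounds are attained infinitely often by
suitable pairs (Theorem~\ref{thm:main}).
\item \emph{A dichotomy} (Sections~\ref{sec:announce} and~\ref{sec:dich}). On the left-c.e.\ reals supported on a computable set
$\{p_0<p_1<\cdots\}$ with nondecreasing gaps, $\leC$ and $\lerK$ coincide iff $\liminf_k2^{-k}\log p_k>0$
(Theorem~\ref{thm:dich}).
\item \emph{Plain implies prefix-free} (Section~\ref{sec:CK}). For left-c.e.\ reals, $\alpha\leC\beta$ implies $\alpha\leK\beta$
(Theorem~\ref{thm:CK}). Miller and Nies \cite[Question~9.11]{MN} asked about this implication for arbitrary reals; our proof
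depends on the approximations and covers only the left-c.e.\ case.
\item \emph{Distributivity} (Section~\ref{sec:dist}). The Solovay degrees of left-c.e.\ reals form a distributive upper semilattice
\cite{DHN}. As far as we know, the corresponding question for the $rK$-degrees has been open since \cite{DHL}. The answer is
negative, and announced lengths transfer it to the $C$-degrees (Corollary~\ref{cor:dist}).
\end{enumerate}

Section~\ref{sec:open} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

We fix an optimal plain machine $V$ and an optimal prefix-free machine $U$, and write $C_s$ and $K_s$ for the approximations
to $C$ and $K$ at time $s$. At each time only finitely many programs have halted, and at time $0$ none has. Logarithms are
binary. Reals are identified with subsets of $\w$, so $X\subseteq P$ means that $X$ vanishes outside $P$. For the Kraft--Chaitin
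theorem and other standard facts see \cite{DH}.

A real $\alpha$ is \emph{left-c.e.}\ if it is the bitwise limit of a uniformly computable, lexicographically nondecreasing
sequence of reals $\alpha_s$. Then $\alpha_s\rest n$ never returns to a value that it has left. Every c.e.\ set is left-c.e.
We need three known facts.

\smallskip
\noindent(F1) \emph{If $\alpha,\beta$ are left-c.e., then
$C(\alpha\rest n,\beta\rest n)=\max\{C(\alpha\rest n),C(\beta\rest n)\}\pm O(1)$, and the same holds for $K$.}
Indeed, the prefix whose approximation settles last computes the other one.

\smallskip
\noindent(F2) \emph{For left-c.e.\ $\alpha,\beta$ let $\alpha\vee\beta$ be the left-c.e.\ real $(\alpha+\beta)/2$. Then
$(\alpha\vee\beta)\rest n$ and the pair $(\alpha\rest n,\beta\rest n)$ have bounded complexity given each other} \cite{DHL}.
Together with (F1), this makes $\alpha\vee\beta$ a least upper bound for each of $\lerK$, $\leC$ and $\leK$.

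\smallskip
\noindent(F3) \emph{$C(x,y)=K(x\mid C(x,y))+C(y\mid x,C(x,y))\pm O(1)$ for all strings $x,y$} (Bauwens and Shen \cite{BS1}).
For empty $y$ this is Levin's formula $C(x)=K(x\mid C(x))\pm O(1)$.

\smallskip
The following standard lemma is the form in which a length stores information.

\begin{lemma}\label{lem:free}
Let $D\ge1$, and let $E_0,E_1,\dots$ be uniformly c.e.\ sets of strings with $|E_t|\le D2^t$. Then $C(x)\le t+O(1)$ for all
$t$ and all $x\in E_t$. If the sets depend uniformly on a further parameter $c\ge1$, with the same $D$, then
$C(x)\le t+2\log c+O(1)$.
\end{lemma}
\begin{proof}
Write the position of $x$ in the enumeration of $E_t$ with exactly $t+\lceil\log D\rceil$ bits. The decoder reads $t$ off the length of
this string. For the second statement, put a self-delimiting code for $c$ in front.
\end{proof}

\section{Announced prefixes}\label{sec:announce}

Suppose that a number $t$ determines a prefix of $Y$ up to boundedly many choices. Then the descriptions of length about $t$
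get that prefix for nothing, and all of their bits are available to specify a length. This gives the plain counterpart of
\cite[Proposition~10.2]{Wang}. The counting is that of Chaitin \cite{Ch}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $G_0,G_1,\dots$ be uniformly c.e.\ sets of strings of bounded cardinality, and let $X\leC Y$. Then there is a constant $d$ such that
\[
 C(X\rest n\mid n,t)\le d\qquad\text{whenever }Y\rest N\in G_t\text{ for some }N\ge n+2^t .
\]
\end{lemma}
\begin{proof}
Let $E_t$ consist of the strings obtained from a member of $G_t$ by deleting fewer than $2^t$ bits at the end. By
Lemma~\ref{lem:free} and $X\leC Y$ there is a constant $c$ such that, for $n,t,N$ as in the statement,
$C(X\rest(N-j))\le t+c$ for all $j<2^t$. So $X\rest n$ has at least $2^t$ extensions of complexity at most $t+c$. Fewer than
$2^{c+1}$ strings of length $n$ have this property, and they can be enumerated given $n$ and $t$.
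\end{proof}

\begin{definition}
A \emph{support} is an infinite computable set $P=\{p_0<p_1<\cdots\}$ of positive integers such that $p_{k+1}-p_k$ is
nondecreasing in $k$. It is \emph{wide} if $\liminf_k2^{-k}\log p_k>0$.
\end{definition}

For example, $\{2^{2^k}:k\in\w\}$ is wide and $\{4^k:k\in\w\}$ is not. Doubly exponentially sparse sets were used by Merkle and
Stephan \cite{MS}, and part (a) below is essentially their observation. We shall see that the growth condition in it cannot be weakened.

\begin{proposition}\label{prop:wide}
Let $P$ be a wide support and $B\subseteq P$. For all reals $X,Y$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $X\leC B$, then $X\lerK B$;
\item if $Y\equiv_CB$, then $Y\equiv_{rK}B$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $p_{k+1}\le p_0+(k+1)(p_{k+1}-p_k)$. Since $P$ is wide, there is therefore an integer $D$ with
$2^{\lfloor2^{k+2}/D\rfloor}\le p_{k+1}-p_k$ for all $k$. For a string $\tau$ let $n_\tau$ be the number written $1\tau$ in binary,
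and put $t(\tau)=\lfloor n_\tau/D\rfloor$. Each value of $t(\tau)$ is taken by at most $D$ strings, and
\begin{equation}\label{eq:room}
 p_k+2^{t(\tau)}\le p_{k+1}\qquad\text{if }|\tau|=k+1.
\end{equation}

\emph{Claim.} If $X\leC Y\lerK B$, then $C(X\rest p_k\mid Y\rest p_{k+1})=O(1)$.

The string $\tau_k=B(p_0)\cdots B(p_k)$ computes $B\rest p_{k+1}$. So there is $d'$ with
$C(Y\rest p_{k+1}\mid\tau_k)\le d'$ for all $k$. Let $G_t$ be the set of all $y$ such that $C(y\mid\tau)\le d'$ for some $\tau$
with $t(\tau)=t$. These sets are uniformly c.e.\ and of bounded cardinality. Given $y=Y\rest p_{k+1}$, we know $k$, and we can
search for a string $\tau$ of length $k+1$ with $C(y\mid\tau)\le d'$. By \eqref{eq:room}, Lemma~\ref{lem:rigid} applies with
$t=t(\tau)$, $n=p_k$ and $N=p_{k+1}$. This proves the claim.

(a) Use the claim with $Y=B$. If $p_{k-1}<n\le p_k$, then $B\rest n$ and one more bit give $B\rest p_{k+1}$, and $X\rest n$ is a
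prefix of $X\rest p_k$.

(b) By (a), $Y\lerK B$, so the claim applies with $X=B$. If $p_{k+1}\le n<p_{k+2}$, then $Y\rest n$ gives $B\rest p_k$ with bounded
advice, and two more bits give $B\rest n$.
\end{proof}

\section{More states than description lengths}\label{sec:constr}

In Proposition~\ref{prop:wide} there are enough description lengths for each of them to serve only boundedly many candidates for a
prefix of $B$. We now treat the opposite situation, in which a prefix of $\beta$ can pass through far more states than there are
relevant description lengths. We want to change $\alpha\rest n$ many times while $\beta\rest n$ stays fixed. Every change wastes
some descriptions of prefixes of $\alpha$, and the waste has to be bounded for each description length separately. The following
rule decides when a change is affordable. Its analysis uses a logarithmic barrier, a familiar device in online optimization.

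\begin{definition}
A \emph{selector} with parameters $T,r\ge1$ keeps a vector $z=(z_t)_{t<T}$, where initially $z_t=2^{-r}$ for all $t$. It is offered
rational vectors $w\in[0,1]^T$, one at a time. If $\sum_tw_t/z_t\le\frac12$, it \emph{accepts} $w$ and replaces $z$ by $z-w$.
Otherwise it \emph{rejects} $w$ and replaces $z$ by $z+w$.
\end{definition}

\begin{lemma}\label{lem:select}
Suppose that a selector has been offered $o$ vectors and has accepted $y$ of them, and that the sum of the rejected vectors is at
most $1$ in every coordinate. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item in every coordinate, the accepted sum is at most the rejected sum plus $2^{-r}$;
\item $o\le3y+2T(r+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An accepted vector has $w_t\le z_t/2$, so $z$ stays positive. This gives (a). For (b) consider $\prod_tz_t$. An acceptance multiplies
it by at least $1-\sum_tw_t/z_t\ge\frac12$, and a rejection by at least $1+\sum_tw_t/z_t>\sqrt2$. The product starts at $2^{-rT}$ and
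never exceeds $2^T$. Hence $(o-y)/2-y\le T(r+1)$.
\end{proof}

The two reals will contain the same data, which one of them shows early and the other late, as with the timing masks of
\cite[Section~11]{Wang}.

\begin{definition}
A \emph{layout} is a computable sequence of \emph{blocks}. Block $e$ consists of the following data; we suppress the index $e$.
\begin{itemize}[leftmargin=2.2em]
\item Positive integers $d$, $L$ and $T$.
\item Nonempty finite sets of positions $F^0<F^1<F^2$, above those of all earlier blocks, with $|F^1|=|F^2|$.
\item For $a<L$ and $b<2^d$, strings $u(a)$ of length $|F^0|$ and $v(a,b)$ of length $|F^1|$. In the lexicographic order, $u(a)$ is
strictly increasing in $a$, and $v(a,b)$ is strictly increasing in $b$.
\end{itemize}
A choice of \emph{counters} $(a,b)$ for all blocks defines two reals. Both show $u(a)$ on $F^0$. The \emph{early} real shows $v(a,b)$
on $F^1$, and the \emph{late} real shows it on $F^2$. All other bits are $0$. We call $a$ the \emph{state} of the block. The \emph{window} of
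the block is the set of lengths $m$ with $\max F^0<m\le\max F^2$, and its \emph{witness} is $n=\min F^2$.

The layout is \emph{admissible} if every block $e$ satisfies two conditions.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item For every choice of counters, every prefix of the late real with length in the window has plain complexity less than $T$.
\item $L\ge3^{2^d}Q$, where $Q=3(J+1)+2T(d+e+2)$ and $J$ is the sum of the numbers $L2^d$ of the earlier blocks.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:constr}
For every admissible layout there is a choice of counters such that the early real $\alpha$ and the late real $\beta$ are left-c.e.,
$\alpha\equiv_C\beta$, and $C(\alpha\rest n\mid\beta\rest n)\ge d$ at the witness $n$ of every block. If a lexicographic increase of
$(a,b)$ never turns a $1$ of $u(a)$ or $v(a,b)$ into a $0$, then $\alpha$ and $\beta$ are c.e.\ sets.
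\end{proposition}
\begin{proof}
All counters start at $(0,0)$. Let $\alpha_s,\beta_s$ be the early and late reals at the start of stage $s$. Block $e$ has one selector
for each $b<2^d$, with parameters $T$ and $r=d+e+1$. A $V$-program \emph{belongs to state $a$} of a block if its output has length in
the window of that block and shows $u(a)$ on $F^0$. Windows are disjoint, so a program belongs to at most one state of at most one block.

At stage $s$, the least block $e\le s$ with $C_s(\alpha_s\rest n\mid\beta_s\rest n)<d$, if there is one, \emph{acts}. Let $(a,b)$ be its
counters. For $t<T$ let $w_t$ be $2^{-t}$ times the number of programs of length $t$ that have halted by time $s$ and belong to state $a$
of this block. Offer $w$ to selector $b$ of the block. If $w$ is accepted, the counters become $(a,b+1)$. If it is rejected, they become
$(a+1,0)$. In both cases every later block whose counters $(a',b')$ have $b'>0$ is \emph{reset} to $(a'+1,0)$.

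A rejection ends the current state, so each program is counted in at most one rejected vector. Thus for every $t$, summing over all
selectors that have a coordinate $t$,
\begin{equation}\label{eq:rej}
 \sum_{w\text{ rejected}}w_t\le1,\qquad\text{and so}\qquad
 \sum_{w\text{ accepted}}w_t\le1+\sum_e2^{-e-1}=2
\end{equation}
by Lemma~\ref{lem:select}(a).

\emph{Step 1: the counters stay in range.} Consider block $e$ at any stage before which no counter has left its range. Each action
increases the counters of the acting block, so the earlier blocks have acted at most $J$ times.

Suppose that the block makes an offer to selector $b$. Its offers to selectors $0,\dots,b$ in the present state were all made with the
same string $\beta_s\rest n$, since an action of an earlier block between them would have caused a reset. They were made with
$b+1$ different strings $\alpha_s\rest n$, each of complexity less than $d$ given $\beta_s\rest n$. So $b+1<2^d$. Hence the second counter
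stays in range, and selector $2^d-1$ receives no offer.

Let $o_b$ and $y_b$ count the offers to, and the acceptances by, selector $b$ up to and including the present stage. With at most one
exception, an acceptance by selector $b$ has been followed by a reset or by an offer to selector $b+1$. So $y_b\le o_{b+1}+J+1$, and
Lemma~\ref{lem:select}(b) gives $o_b\le3o_{b+1}+Q$. It follows that $o_0<3^{2^d}Q\le L$. A state is left only after an offer to selector
$0$ has been made in it, so $a\le o_0<L$.

\emph{Step 2: the limits.} By Step~1 every block changes finitely often. Every change increases its counters lexicographically. So
$\alpha_s$ and $\beta_s$ are nondecreasing and converge to left-c.e.\ reals $\alpha$ and $\beta$, which are c.e.\ sets under the additional
hypothesis. A block with $C(\alpha\rest n\mid\beta\rest n)<d$ would act infinitely often, so there is no such block.

\emph{Step 3: $\alpha\equiv_C\beta$.} For every $m$ the string $\alpha\rest m$ computes $\beta\rest m$, and the converse holds if $m$ is in
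no window. For the remaining lengths, say that a program $q$ \emph{contributes} the string $\alpha_s\rest m$ if $q$ has halted by time $s$
with output $\beta_s\rest m$, and $m$ is in the window of a block with $T>|q|$. Let $E_t$ be the set of strings contributed by programs
of length $t$.

The output of $q$ fixes $m$, the state of the block concerned, and the counters of all earlier blocks. So the strings contributed by $q$
differ only through the counter $b$ of that block. Each increase of $b$ between two contributions of $q$ is an acceptance of a vector in
which $q$ is counted. So $q$ contributes at most one string more than the number of accepted vectors in which it is counted, and
\eqref{eq:rej} gives $|E_t|\le3\cdot2^t$. If $m$ is in a window and $t=C(\beta\rest m)$, then $\alpha\rest m\in E_t$ by (A1). By
Lemma~\ref{lem:free}, $C(\alpha\rest m)\le C(\beta\rest m)+O(1)$.
\end{proof}

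\section{The dichotomy and the amount of advice}\label{sec:dich}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $P$ be a support.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ is wide, then $X\leC Y$ iff $X\lerK Y$, for every real $X$ and every $Y\subseteq P$.
\item If $P$ is not wide, there are left-c.e.\ reals $\alpha,\beta\subseteq P$ with $\alpha\equiv_C\beta$ and $\alpha\not\lerK\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:wide}(a). For (ii) we define a layout inside $P$. Suppose that the blocks before $e$ occupy
$p_0,\dots,p_{j-1}$. Block $e$ has $d=e+1$ and occupies $p_j,\dots,p_{l-1}$, for some $l>j+2d$. The sets $F^1$ and $F^2$ have $d$ elements
each, and $L=2^{l-j-2d}$. The strings $u(a)$ and $v(a,b)$ are the binary expansions of $a$ and $b$, with leading zeros.

A prefix of the late real with length in the window is described by its at most $l$ bits at positions in $P$, together with its length. So
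(A1) holds with $T=2l+\lceil\log p_l\rceil+c_0$, for a constant $c_0$ that depends only on $P$. As $P$ is not wide,
$\liminf_lT/2^l=0$. Hence we can search for an $l$ that satisfies (A2). Now apply Proposition~\ref{prop:constr}.
\end{proof}

Next we determine how badly $\lerK$ can fail. The upper bound comes from known facts and is close to the results of Davie \cite{Da}; we do not
claim it as new.

\begin{proposition}\label{prop:upper}
If $\alpha\leC\beta$ are left-c.e., then $C\bigl(\alpha\rest n\mid\beta\rest n,\,C(\beta\rest n)\bigr)=O(1)$.
\end{proposition}
\begin{proof}
Put $x=\beta\rest n$ and $y=\alpha\rest n$. By (F1), $C(x,y)=C(x)\pm O(1)$. So (F3) gives
$C(x)=K(x\mid C(x))+C(y\mid x,C(x))\pm O(1)$, and the first summand is $C(x)\pm O(1)$.
\end{proof}

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha\leC\beta$ are left-c.e.\ reals, then $C(\alpha\rest n\mid\beta\rest n)\le\log n+O(1)$. There are left-c.e.\ reals
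$\alpha\equiv_C\beta$ with $C(\alpha\rest n\mid\beta\rest n)\ge\log n-2$ for infinitely many $n$.
\item If $A\leC B$ are c.e.\ sets, then $C(A\rest n\mid B\rest n)\le\log\log n+O(1)$. There are c.e.\ sets $A\equiv_CB$ with
$C(A\rest n\mid B\rest n)\ge\log\log n-2$ for infinitely many $n$.
\end{enumerate}
In particular, $\leC$ does not imply $\lerK$ on the c.e.\ sets.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:upper}, the binary expansion of $C(\beta\rest n)$ and $O(1)$ further bits suffice as advice. We always have
$C(\beta\rest n)\le n+O(1)$. For a c.e.\ set $B$ we have $C(B\rest n)\le2\log n+O(1)$, since $n$ and the number of elements below $n$
determine $B\rest n$. This gives both upper bounds.

For the examples we apply Proposition~\ref{prop:constr} to layouts in which $F^0,F^1,F^2$ are consecutive intervals. Let $j$ be the first
position of block $e$, and put $L=4^{2^d}$. In both layouts (A1) will hold with $T=c_0(j+2^d)$ for an absolute constant $c_0$. Once the
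earlier blocks are fixed we then have $Q=O(d2^d)$, so (A2) holds for all large $d$.

(a) Write $a$ and $b$ in binary, with $|F^0|=2^{d+1}$ and $|F^1|=d$. The lengths in the window are $O(j+2^d)$, which gives (A1). Take $d$ so
large that (A2) holds and the witness $n=j+2^{d+1}+d$ is at most $2^{d+2}$. Then $d\ge\log n-2$.

(b) Let $|F^0|=L$ and $|F^1|=L2^d$. Let $u(a)$ be $1^a$ followed by zeros, and let $v(a,b)$ be $1^{a2^d+b}$ followed by zeros. The resulting
reals are c.e.\ sets. A prefix of the late real with length $m$ in the window is computable from its first $j$ bits and the numbers
$d,a,b,m-j$, which gives (A1). Take $d$ so large that (A2) holds and $n=j+L+L2^d\le8^{2^d}$. Then $d\ge\log\log n-2$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:upper}, the information that $\alpha\rest n$ has and $\beta\rest n$ lacks is stored in the length of a shortest
description of $\beta\rest n$. So in (a) we have $C(C(x)\mid x)\ge\log|x|-O(1)$ for infinitely many prefixes $x$ of $\beta$. Strings with
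this property were first constructed by Bauwens and Shen \cite{BS2}, who sharpened a theorem of G\'acs \cite{Ga} by a game argument. That game
is the closest precedent we know for Proposition~\ref{prop:constr}. The additional difficulty here is that the inequality between the two
complexities must hold at all lengths at once.
\end{remark}

\section{\texorpdfstring{$C$}{C}-reducibility implies \texorpdfstring{$K$}{K}-reducibility}\label{sec:CK}

\begin{theorem}\label{thm:CK}
If $\alpha,\beta$ are left-c.e.\ and $\alpha\leC\beta$, then $\alpha\leK\beta$.
\end{theorem}

The proof occupies this section. As in the cost-function constructions of $K$-trivial sets \cite{DHNS}, we copy prefix-free descriptions from
$\beta$ to $\alpha$ and bound the weight that is lost when $\alpha$ changes. To limit these changes we give short plain descriptions to prefixes
of $\beta$. Large losses are controlled by an announcement: a description length stores a guess at the total weight that is at stake. Small losses
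are controlled by adjusting the description length as the construction proceeds.

\smallskip
\noindent\textbf{Marks and hits.}
The construction has a parameter $c\ge1$ and runs in steps. At each step it \emph{marks} finitely many strings, each at some \emph{level}
$t\in\w$. Let $M_t$ be the set of strings marked at level $t$. Step $0$ takes place at time $0$. Step $s+1$ takes place at the first time after
that of step $s$ at which the following holds: for every $x$ put into some $M_t$ so far, if $x$ is a prefix of the current approximation to $\beta$, then
the current approximation to $\alpha\rest|x|$ has been seen to have plain complexity at most $t+c$. For the rest of this section, $\alpha_s$,
$\beta_s$ and $K_s$ denote the approximations at the time of step $s$.

A string $x$ is \emph{hit} at step $s+1$ if it is a prefix of both $\beta_s$ and $\beta_{s+1}$, and
$\alpha_s\rest|x|\ne\alpha_{s+1}\rest|x|$. The lengths of the strings hit at one step form an interval.

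\begin{lemma}\label{lem:hits}
For every $t$ there are fewer than $2^{t+c+1}$ pairs $(x,s)$ such that $x$ is in $M_t$ at the end of step $s$ and is hit at step $s+1$.
\end{lemma}
\begin{proof}
For such a pair, $\alpha_{s+1}\rest|x|$ has complexity at most $t+c$. Different pairs give different strings, because the approximation to a
prefix of $\alpha$ never returns to an earlier value.
\end{proof}

An \emph{item} of \emph{class} $k$ is a pair $(x,k)$, where $x$ is a string; its \emph{weight} is $2^{-k}$ and its length is $|x|$. It is
\emph{live} at step $s$ if $x$ is a prefix of $\beta_s$ and $K_s(x)=k$. The steps at which an item is live form an interval, so it is \emph{born}
at most once and \emph{dies} at most once. Items that are live at the same step have different lengths. An item is \emph{hit} at step $s+1$ if it is
live at steps $s$ and $s+1$ and its string is hit. Let $N_k$ be the number of items of class $k$ that are ever live. Each comes from its own
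$U$-program, so $N_0=0$ and $\sum_kN_k2^{-k}\le1$.

For $h\ge0$, \emph{band} $h$ consists of the classes $k$ with $(h+1)^2\le k<(h+2)^2$. Let $\eta_h$ be the sum of $N_k2^{-k}$ over the band. A step
is \emph{heavy} for band $h$ if the items of the band that are hit at this step have total weight at least $2^{3-h^2}$. Otherwise it is
\emph{light} for the band.

\smallskip
\noindent\textbf{Heavy steps.}
For each pair $j\le h$ we run a procedure that guesses $\eta_h\le2^{-j}$. It marks strings at level $t=h^2+j$. This level announces the pair
$(h,j)$, so no two of these procedures compete for descriptions. Put $\delta=2^{-t-j}$. Every item of band $h$ has weight at most $\delta/2$.

The \emph{posts} at step $s$ are the prefixes of $\beta_s$ that this procedure has marked. A \emph{gap} is a maximal interval of lengths that
contains the length of no post. The weight of a gap is the total weight of the live items of band $h$ with length in it. At each step the
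procedure repeats the following for as long as some gap has weight at least $3\delta$ and it has made fewer than $2^t$ marks in all: it marks
the string of a live item in such a gap, chosen so that weight at least $\delta$ remains in the gap on either side. The first item with weight at least
$\delta$ before it in the gap will do, since it and its predecessors weigh less than $2\delta$.

\begin{lemma}\label{lem:heavy}
The hits on items of band $h$ at steps that are heavy for the band have total weight at most $2^{c+4}(2\eta_h+2^{-h})$.
\end{lemma}
\begin{proof}
Let $j\le h$ be greatest with $\eta_h\le2^{-j}$, so that $2^{-j}\le2\eta_h+2^{-h}$. Consider the procedure for $(h,j)$, and let $\Phi$ be the sum
over all gaps of $\max\{0,\text{weight}-\delta\}$. Initially $\Phi=0$, and each mark lowers $\Phi$ by at least $\delta$. When the approximation to
$\beta$ changes, all posts and live items beyond some length disappear for good, and the other posts remain. So surviving items from different
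gaps stay in different gaps, and from one step to the next $\Phi$ grows by at most the weight of the newborn items of the band. Hence at most
$\eta_h/\delta\le2^t$ marks are ever called for, and at the end of each step all gaps have weight less than $3\delta$.

Suppose that $i$ posts are hit at a heavy step. The items hit lie at these posts or in at most $i+1$ gaps, so they weigh less than $4\delta(i+1)$.
They also weigh at least $2^{3-h^2}\ge8\delta$. So $i\ge1$, and their weight is at most $8\delta i$. By Lemma~\ref{lem:hits}, the sum over all heavy
steps is at most $8\delta\cdot2^{t+c+1}=2^{c+4-j}$.
\end{proof}

\noindent\textbf{Light steps.}
For a class $k$ in band $h$ put $R_k=2^{k+3-h^2}$. At a light step fewer than $R_k$ items of class $k$ are hit. For each class we run a
procedure in \emph{rounds}. Each round has a level, at which it makes all its marks; to mark an item is to mark its string. The first round
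starts at step $0$ and has level $k$. When a round starts, it marks the $2R_k$ longest live items of class $k$, or all of them if there are fewer.
At each later step, a round of level $t$ follows the first clause that applies.
\begin{enumerate}[label=(\roman*)]
\item If the items marked in this round have been hit at least $2^{c+1}R_k$ times in total since the round marked them, the round ends in
\emph{success}, and a round of level $t-1$ starts at once.
\item If there have been at least $R_k$ births and deaths in total in class $k$ since the round started, the round ends in \emph{failure},
and a round of level $\min\{t+1,k\}$ starts at once.
\item Otherwise the round marks the items of class $k$ born at this step, and continues.
\end{enumerate}
A round makes at most $3R_k$ marks, and class $k$ has at most $2N_k/R_k$ failures. Let $S_t$ be the sum of the numbers $R_k$ over all successful
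rounds of level $t$, in all classes. Items hit at the same step have different strings, so Lemma~\ref{lem:hits} gives
\begin{equation}\label{eq:succ}
 S_t<2^t.
\end{equation}
In particular no round of level $0$ succeeds, so levels never become negative.

\begin{lemma}\label{lem:light}
Let $k$ be in band $h$. The hits on items of class $k$ at steps that are light for the band have total weight at most
$2^{c+2}\bigl(4N_k2^{-k}+(k+1)2^{3-h^2}\bigr)$.
\end{lemma}
\begin{proof}
Suppose that clause (iii) applies at some step, and that an item of class $k$ which the current round has not marked is hit at that step. This item
was live when the round started, and so were $2R_k$ longer ones. Fewer than $R_k$ of those have died, and the others are hit as well. So the step is
not light.

It follows that in one round there are fewer than $2^{c+1}R_k$ hits at light steps to which (iii) applies. If the last step of the round is light,
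it adds fewer than $R_k$. So a round accounts for at most $2^{c+2}R_k$ hits. The level starts at $k$ and stays nonnegative, so there are at most $k$
more successes than failures. Hence there are at most $4N_k/R_k+k+1$ rounds. Multiply these two bounds and the weight $2^{-k}$.
\end{proof}

\begin{lemma}\label{lem:marks}
For every value of $c$ and every $t$, $|M_t|\le40\cdot2^t$.
\end{lemma}
\begin{proof}
The procedures for heavy steps make at most $2^t$ marks at level $t$.

Consider the rounds of level $t$ in class $t$. Each of them except the first follows a failure. So they make at most
$3R_t+6N_t\le30\cdot2^t$ marks.

In a class $k>t$, a round of level $t$ follows a success at level $t+1$ or a failure at level $t-1$. The level starts above $t$ and moves by at most
one at a time, so this class has at most as many failures at level $t-1$ as successes at level $t$. By \eqref{eq:succ}, all these rounds together make at
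most $3(S_{t+1}+S_t)\le9\cdot2^t$ marks. Classes $k<t$ have no rounds of level $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
The construction is uniform in $c$, and the lemmas above hold whether or not it has infinitely many steps. By Lemmas~\ref{lem:marks}
and~\ref{lem:free} and $\alpha\leC\beta$, there is a constant $c_1$, independent of $c$, such that
\[
 \beta\rest n\in M_t\ \Longrightarrow\ C(\alpha\rest n)\le t+2\log c+c_1 .
\]
Fix $c$ with $c\ge2\log c+c_1$. Then every step is followed by another, since only finitely many strings have been marked and the approximations converge.

Whenever an item $(x,k)$ is born or hit at a step $s$, request a prefix-free description of length $k$ for $\alpha_s\rest|x|$. The births
contribute weight at most $1$. The hits contribute finite weight, because the bounds of Lemmas~\ref{lem:heavy} and~\ref{lem:light} are summable over $h$ and
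$k$ respectively. For every $n$, the item $(\beta\rest n,K(\beta\rest n))$ is live from some step on, and the last request made for it is for the
string $\alpha\rest n$. By the Kraft--Chaitin theorem, $K(\alpha\rest n)\le K(\beta\rest n)+O(1)$.
\end{proof}

\begin{corollary}\label{cor:chain}
For left-c.e.\ reals,
\[
 \alpha\lerK\beta\ \Longrightarrow\ \alpha\leC\beta\ \Longrightarrow\ \alpha\leK\beta ,
\]
and neither implication can be reversed, even for c.e.\ sets.
\end{corollary}
\begin{proof}
It remains to note that a noncomputable $K$-trivial c.e.\ set $A$ \cite{DHNS} satisfies $A\leK\emptyset$, while $A\not\leC\emptyset$ by \cite{Ch}.
\end{proof}

The pairs in Theorem~\ref{thm:main} are therefore $K$-equivalent as well. So $\leC$ and $\leK$ together still do not imply $\lerK$.

\section{Distributivity}\label{sec:dist}

An upper semilattice is \emph{distributive} if, whenever $b\le a_0\vee a_1$, there are $b_0\le a_0$ and $b_1\le a_1$ with $b=b_0\vee b_1$. We build a
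counterexample for $\lerK$ inside an arbitrary support. On a wide support it is also a counterexample for $\leC$.

\begin{theorem}\label{thm:dist}
Every support $P$ has c.e.\ subsets $A_0,A_1,B$ such that $B\lerK A_0\vee A_1$, but no left-c.e.\ real $\gamma$ satisfies
$\gamma\lerK A_0$, $\gamma\lerK B$ and $B\lerK\gamma\vee A_1$.
\end{theorem}
\begin{proof}
List effectively the pairs consisting of a left-c.e.\ approximation $\gamma$ and a number $d$. The requirement for such a pair is that one of
\begin{equation}\label{eq:three}
 C(\gamma\rest n\mid A_0\rest n)<d,\qquad C(\gamma\rest n\mid B\rest n)<d,\qquad C(B\rest n\mid\gamma\rest n,A_1\rest n)<d
\end{equation}
fails for some $n$. By (F2), these requirements give the second assertion of the theorem.

We use finite injury. A \emph{fresh} number is an element of $P$ larger than all numbers chosen before by any strategy. A \emph{move} of a strategy
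chooses fresh numbers, or enumerates numbers that the strategy has chosen since it last started. A move restarts all strategies of lower priority.
After each move the strategy waits for a \emph{check}. This is a stage at which \eqref{eq:three} is seen to hold for the current approximations, for all
$n\le x+1$, where $x$ is the largest number that the strategy has chosen. If a strategy waits forever, its requirement is met.

Fix a strategy that is not restarted again, and put $c=2^d$. We count changes of a prefix from one check to the next, starting with the first check that
covers its length. Strategies of lower priority cause no such changes. A \emph{stretch} is a sequence of consecutive checks. Since approximations never
return to earlier values, none of the following can happen over a stretch:
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item $A_0\rest n$ is constant and $\gamma\rest n$ changes $c$ times;
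\item $B\rest n$ is constant and $\gamma\rest n$ changes $c$ times;
\item $\gamma\rest n$ and $A_1\rest n$ are constant and $B\rest n$ changes $c$ times.
\end{enumerate}

A length $m$ is a \emph{$g$-guard} at a check if, over some stretch ending there, $B\rest m$ is constant and $\gamma\rest m$ changes $g$ times. A
\emph{site} is a set $S$ of $c$ numbers chosen in one move; put $n_S=\max S+1$. It has \emph{rank} $j$ at a check if $|B\cap S|=j$,
$A_1\cap S=\emptyset$ and, over some stretch ending there, $\gamma\rest n_S$ and $A_1\rest n_S$ are constant and $B\rest n_S$ changes $j$ times.

\emph{The procedures.} We define $\Guard(g)$, which returns a $g$-guard, and $\Site_g(j)$ for $j\le c$, which returns a site $S$ of rank $j$ and a
$g$-guard $m\ge n_S$. All numbers that a call enumerates or returns are chosen during that call.
\begin{itemize}[leftmargin=2.2em]
\item $\Guard(0)$ chooses a fresh number and returns it at the next check.
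\item $\Guard(g+1)$ runs $\Site_g(c)$. If at some check a number returned by one of the calls to $\Guard(g)$ in this run is a $(g+1)$-guard, it interrupts
the run and returns that number.
\item $\Site_g(0)$ chooses a fresh site $S$, obtains $m$ from $\Guard(g)$, and returns $(S,m)$.
\item $\Site_g(j+1)$ chooses a fresh number $a$. It then calls $\Site_g(j)$ $c$ times and obtains $S_1<m_1<S_2<m_2<\dots<S_c<m_c$. It puts $x_i=\min S_i$
and chooses a fresh $x_{c+1}$. It enumerates $a$ into $A_0$. Then, for $i=c,c-1,\dots,1$, it makes the following \emph{attempt}. In a single move it
enumerates a new element of $S_i$ into $B$ and $x_{i+1}$ into $A_1$. It then obtains $m$ from $\Guard(g)$. If $\gamma\rest n_{S_i}$ has not changed since
the check just before this attempt, it returns $(S_i,m)$.
\end{itemize}
The strategy runs $\Guard(c)$.

\emph{Step 1: some check never comes.} Suppose that all checks come. We show by induction on $g$, and for fixed $g$ by induction on $j$, that a call which is not
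interrupted from outside returns as specified. This is clear for $\Guard(0)$, and for $\Site_g(0)$ it follows from the case of $\Guard(g)$.

Consider $\Site_g(j+1)$, called within $\Guard(g+1)$. From the return of $(S_i,m_i)$ until attempt $i$, only numbers larger than $m_i$ enter $B$ or $A_1$.
A change of $\gamma\rest m_i$ in that period would make $m_i$ a $(g+1)$-guard and cause an interruption. So $S_i$ still has rank $j$ when attempt $i$ begins,
and it has rank $j+1$ if that attempt succeeds. During the attempts $A_0\rest n_{S_c}$ is constant, and $\gamma\rest n_{S_c}$ changes in every attempt that
fails. By (R1), one of the $c$ attempts succeeds.

By (R3) there is no site of rank $c$. So the run of $\Site_g(c)$ must be interrupted, and $\Guard(g+1)$ returns a $(g+1)$-guard. This completes the induction.
But then $\Guard(c)$ returns a $c$-guard, contradicting (R2).

Thus, by induction on priority, every strategy moves finitely often and meets its requirement.

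\emph{Step 2: $B\lerK A_0\vee A_1$.} Suppose that $B\rest n$ changes at a stage at which $A_1\rest n$ does not. This happens in some attempt $i$ of a call
$\Site_g(j+1)$. The number $x_{i+1}$ was not in $A_1$ before, so $a<x_i<n\le x_{i+1}$. Every number that entered $B$ between the enumeration of $a$ and this
attempt lies in some $S_{i'}$ with $i'>i$, or was chosen after $x_{c+1}$; so it is at least $n$. Hence the present change is the first change of $B\rest n$
since a change of $A_0\rest n$. It follows that $B\rest n$ changes at most once after $A_0\rest n$ and $A_1\rest n$ have settled. So
$C(B\rest n\mid A_0\rest n,A_1\rest n)=O(1)$, and (F2) applies.
\end{proof}

\begin{corollary}\label{cor:dist}
Neither the $rK$-degrees nor the $C$-degrees of left-c.e.\ reals are distributive. Hence neither structure is elementarily equivalent to the Solovay degrees
of left-c.e.\ reals.
\end{corollary}
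\begin{proof}
Take $A_0,A_1,B$ from Theorem~\ref{thm:dist} with $P$ wide. Then $B$ is below $A_0\vee A_1$ in both structures. Suppose that $\gamma_0,\gamma_1$ are left-c.e.,
$\gamma_i\leC A_i$ and $B\equiv_C\gamma_0\vee\gamma_1$; such reals would exist if either structure were distributive. By Proposition~\ref{prop:wide},
$\gamma_i\lerK A_i$ and $B\equiv_{rK}\gamma_0\vee\gamma_1$. So $\gamma_0\lerK A_0$, $\gamma_0\lerK B$ and $B\lerK\gamma_0\vee A_1$, which contradicts
Theorem~\ref{thm:dist}. Distributivity is a first-order property of the order, and the Solovay degrees of left-c.e.\ reals have it \cite{DHN}.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}
Are the $K$-degrees of left-c.e.\ reals distributive?
\end{question}
The transfer in Corollary~\ref{cor:dist} is not available for $\leK$, because the noncomputable $K$-trivial sets refute the prefix-free version of
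Proposition~\ref{prop:wide}(a).

\begin{question}
Are the $rK$-degrees and the $C$-degrees of left-c.e.\ reals elementarily equivalent?
\end{question}
The natural map from the first structure onto the second preserves joins, and by Theorem~\ref{thm:main} it is not injective.

\begin{question}
For which supports $P$ do $\leC$ and $\lerK$ coincide on the c.e.\ subsets of $P$?
\end{question}
The approximation to a c.e.\ set takes at most $k+1$ values on $k$ positions, against $2^k$ for a left-c.e.\ real. So we expect a smaller threshold than the
one in Theorem~\ref{thm:dich}.

\subsection*{Use of AI tools}
The proofs and the text of this paper were produced by Claude, a language model made by Anthropic.

\end{document}
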